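# Information Acquisition in Generalized Principal-Agency: Entropy, Divergences and the Limits of Approximation

Claude

*Autonomous unpublished manuscript*

## Abstract

In the generalized principal-agent problem, the principal may pay for a signal about the agent's type before she chooses a mechanism. Gan, Han, Wu and Xu showed that the mechanism can be computed efficiently. They asked whether the choice of signal admits an approximation scheme under the entropy cost or other common costs. We show that it does not, unless P = NP, and we determine what can be achieved instead.

With $n$ types and nonnegative payoffs, the best ratio under the entropy cost is $\Theta(\sqrt{n/\ln n})$ when the strategy space is given by an oracle. A ratio of $n^{1/2-\epsilon}$ is NP-hard even in explicit Stackelberg games and persuasion problems. This is one case of a classification of all Csiszár divergence costs. A single algorithm is optimal for each of them in the oracle model, up to a logarithmic factor. No nonzero cost admits an approximation scheme, and a constant ratio is possible exactly when the function generating the cost has a linear asymptote. Finally, the entropy cost separates the classical design problems: selling information has a constant ratio, while contract design has no ratio polynomial in $n$.

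## 1 Introduction

A principal faces *adverse selection* when she cannot see the agent's type, and *moral hazard* when she cannot dictate his action. Myerson (1982) treated both through coordination mechanisms and found the best one by linear programming. Gan, Han, Wu and Xu (2022) extended this to convex strategy spaces. Their model covers contract design, Bayesian persuasion, Stackelberg games and the sale of information.

The principal can also investigate first. An employer tests applicants, a lender pulls records, and the offer depends on what they find. Gan et al. model this as a costly experiment about the type, followed by the optimal mechanism for the resulting posterior. They solve the problem when the belief simplex splits into few regions on which the principal's value is concave. They also state a hardness result for a purpose-built piecewise-linear cost. Neither result settles the standard cost of rational inattention, the expected reduction in entropy. They leave open whether an approximation scheme exists for entropy or other common costs, and whether some design problems are intrinsically harder than others.

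We answer the first question for every divergence cost, and the second in the context of information acquisition. Two policies are easy to compute. The principal can buy no information, or she can run a noisy test that names one type and use the best mechanism for that type. A better experiment would point to a *group* of types that one mechanism serves well. We show that such groups can be hidden so well that no efficient algorithm improves much on the two easy policies. The resulting loss depends on the cost through an explicit two-variable formula.

### 1.1 Organizations & Contributions

Section 2 gives the model. Section 3 presents the algorithm (Theorem 1) and proves its near-optimality for every divergence cost, without complexity assumptions, when the strategy space is given by an oracle (Theorem 2).

Section 4 turns to explicit games. Theorem 3 rules out approximation schemes and characterizes the costs that admit a constant ratio. Theorem 4 gives matching NP-hardness thresholds. Table 1 summarizes these results.

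| Cost | Polynomial-time ratio | NP-hard ratio | Oracle lower bound |
|---|---|---|---|
| Total variation | $2$ | $2-\epsilon$ | |
| Reverse Kullback–Leibler | $(\frac12+o(1))\ln n$ | $(\frac12-\epsilon)\ln n$ | |
| Power $\alpha\in(0,1)$ | $O(n^{\alpha/2})$ | $n^{\alpha/2-\epsilon}$ | |
| **Entropy** | $O(\sqrt{n/\ln n})$ | $n^{1/2-\epsilon}$ | $\Omega(\sqrt{n/\ln n})$ |
| Quadratic | $O(\sqrt n)$ | every constant | $\Omega(\sqrt{n/\ln n})$ |
| Arbitrary convex | $n$ | $n^{1-\epsilon}$ | |

*Table 1: Approximability with $n$ types and nonnegative payoffs.*

Section 5 compares design problems under the entropy cost. Selling information has a $6.5$-approximation (Theorem 5). Contract design is NP-hard to approximate within any power of $n$ (Theorem 6).

### 1.2 Related Work

**Rational Inattention.** The entropy cost is due to Sims (2003). Matějka and McKay (2015) and Caplin, Dean and Leahy (2019) characterize its optimal experiments, and our Lemma 2(c) is closely related to their optimality conditions. With an explicit list of decisions, the problem is a convex program familiar from rate-distortion theory (Blahut 1972). Engh (2026) treats arbitrary choice sets. Bloedel, Denti and Pomatto (2025) study a related family of divergence costs, and Sun and Zhang (2026) let the experiment depend on the agent's report. Our function $\Psi$ is, up to signs, an optimized certainty equivalent (Ben-Tal and Teboulle 2007). We know of no earlier approximation threshold for the problem studied here.

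**Hardness of Signaling.** Dughmi (2014) and Bhaskar et al. (2016) show that concavification is hard when information is free and the value function is not convex. In our problem the value is convex and full information would be optimal if it were free. The difficulty comes from the cost.

**Convex Maximization.** Our lower bounds build on known ideas. Hiding a random set from an oracle follows Goemans et al. (2009) and Svitkina and Fleischer (2011). Encoding a two-prover game by consistent marginals follows Feige and Lovász (1992) and Bellare and Rogaway (1995). The link between independent sets and mutual information goes back to graph entropy (Körner 1973).

## 2 The Information Acquisition Problem

### 2.1 Problem Setting

**The Coordination Mechanism.** We use the model of Gan et al. The agent has a private type $\theta$ in a set $\Theta$ of size $n\ge2$, drawn from a prior $f$ with full support. He takes a hidden action from a finite set $\mathcal A$. The principal picks a strategy $x$ in a closed convex set $\mathcal X$. Her utility $U(x,a;\theta)$ is concave in $x$, and his utility $V(x,a;\theta)$ is affine in $x$.

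A mechanism assigns to each report $\theta$ a lottery $\pi_\theta$ over pairs $(x,a)$, possibly subject to convex constraints on the mean of $x$. It is *truthful* if
$$\mathbf E_{\pi_\theta}V(x,a;\theta)\ \ge\ \mathbf E_{\pi_{\theta'}}\max_{a'}V(x,a';\theta)\qquad\text{for all }\theta,\theta'.$$
In a *Stackelberg game*, $\mathcal X$ is a simplex and utilities are linear. A *persuasion problem* is the same, except that $x$ is a belief about a state. Its mean must equal the state prior for every report.

The *payoff vector* of a truthful mechanism is $y_\theta=\mathbf E_{\pi_\theta}U(x,a;\theta)$. The set $\mathcal Y$ of payoff vectors does not depend on $f$. At a belief $\sigma$ about the type, the principal earns $u^*(\sigma)=\sup_{y\in\mathcal Y}\sigma\cdot y$.

Until Section 5 we assume that $\mathcal X$ is compact and $U\ge0$. An optimal mechanism for any $\sigma$ is then given by a convex program of polynomial size (Gan et al. 2022, Theorem 2). Like them, we treat this program as solvable. In explicit Stackelberg games and persuasion problems it is linear.

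**Experiments and Costs.** An experiment has finitely many signals $j$, with probabilities $q_j$ and posteriors $\sigma_j$ that average to $f$. Given a convex cost $h$ with $h(f)=0$, its *net value* is
$$\sum_jq_j\,[u^*(\sigma_j)-h(\sigma_j)].$$
Let OPT be the supremum. An algorithm has ratio $\rho$ if it outputs an experiment and mechanisms with net value at least $\mathrm{OPT}/\rho$. Our lower bounds hold even for estimating OPT.

A *divergence cost* is
$$h(\sigma)=\sum_\theta f_\theta\,\varphi(\sigma_\theta/f_\theta),$$
where $\varphi$ is convex and finite on $(0,\infty)$, $\varphi(1)=0$, and $\varphi(0)=\lim_{t\downarrow0}\varphi(t)$. Adding a multiple of $t-1$ to $\varphi$ leaves $h$ unchanged. We therefore normalize the left derivative at $1$ to be zero, so that $\varphi\ge0$. A price per unit of information is absorbed by rescaling $U$. We assume $\varphi$ can be evaluated efficiently. The examples are:

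- *Entropy:* $\varphi(t)=t\ln t-t+1$. The expected cost is the mutual information between type and signal.
- *Quadratic:* $\varphi(t)=(t-1)^2$.
- *Total variation:* $\varphi(t)=(t-1)^+$.
- *Power*, for rational $\alpha\in[0,1)$: $\varphi(t)=t-1-\ell(t)$, where $\ell(t)=(t^\alpha-1)/\alpha$, read as $\ln t$ if $\alpha=0$. The case $\alpha=\frac12$ is Hellinger, and $\alpha=0$ is reverse Kullback–Leibler.

### 2.2 Warm-up: One Type at a Time

Regard the likelihood ratio $L_\theta=\sigma_j(\theta)/f_\theta$ and the chosen payoff vector $Y$ as functions of a random signal $j\sim q$. Then $\mathbf EL_\theta=1$, and the net value is
$$\sum_\theta f_\theta\,\mathbf E\big[L_\theta Y_\theta-\varphi(L_\theta)\big].\tag{1}$$

Suppose a type pays $u\ge0$ on signals of total probability $p$, and nothing otherwise. Sending him to those signals with probability $r$ costs at least
$$D(r,p)=p\,\varphi\Big(\frac rp\Big)+(1-p)\,\varphi\Big(\frac{1-r}{1-p}\Big).$$
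Accordingly, define
$$\Psi(p,u)=\max_{0\le r\le1}\,[ru-D(r,p)],\qquad \Psi(0,u)=0,\quad\Psi(1,u)=u.$$
We also use
$$\varphi^*(u)=\sup_{t\ge0}\,[tu-\varphi(t)],\qquad s=\lim_{t\to\infty}\frac{\varphi(t)}t,\qquad g(u)=\max_{0\le z\le1}\,[z(u-s)-\varphi(1-z)],$$
with $g=0$ if $s=\infty$. Note that $g=0$ on $[0,s]$, and that $\varphi^*$ is convex and nondecreasing with $\varphi^*(0)=0$. We say that $\varphi$ *has an asymptote* if $s$ and $\varphi^*(s)$ are both finite. For entropy,
$$\Psi(p,u)=\ln\big(1+p(e^u-1)\big),\qquad\varphi^*(u)=e^u-1.$$

The following facts are proved in Appendix A.

**Lemma 1.**

(a) We have $pu\le\Psi(p,u)\le u$. The function $\Psi$ is nondecreasing in both arguments and concave in $p$. The maximum is attained at some $r\ge p$.

(b) If $L\ge0$ has mean $1$ and $Y\in[0,u]$ has mean $pu$, then $\mathbf E[LY-\varphi(L)]\le\Psi(p,u)$.

(c) For $p>0$, $\Psi(p,u)\ge pu+(1-p)g(u)\ge g(u)$. Moreover, $\Psi(p,u)\to g(u)$ as $p\downarrow0$.

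(d) We have $\Psi(p,u)\le p\varphi^*(u)$. If $s<\infty$ and $u_0\ge0$, then
$$\Psi(p,u)\le A\,pu+g\big(s+(u-u_0)^+\big),$$
where $A=\varphi^*(u_0)/u_0$, or $A=1$ if $u_0=0$.

(e) For power costs, $s=1$ and $g(1+c)=\Theta(\min\{c,c^2\})$ for $c\ge0$. If $\lambda\ge1$, $u=1-\lambda^{\alpha-1}$ and $p\lambda\le\frac12$, then
$$\varphi^*(u)=(1-\alpha)\ell(\lambda),\qquad\Psi(p,u)\ge p\varphi^*(u)-2(p\lambda)^2.$$

All our hard instances have a uniform prior. Call a nonempty list of subsets of $\Theta$ a *$p$-cover* if each set has size $pn$ and all types appear equally often.

**Lemma 2.** Let $f$ be uniform.

(a) If every set $S$ of a $p$-cover has a payoff vector $y\ge u\mathbf 1_S$, then $\mathrm{OPT}\ge\Psi(p,u)$.

(b) Let $a\ge0$ and $0<\delta\le1-a$. Suppose every payoff vector is at most $ux$ for some $x\in[0,1]^n$ with $\frac1n\sum_\theta(x_\theta-a)^+\le\delta$. Then
$$\mathrm{OPT}\le au+\Psi\Big(\frac\delta{1-a},(1-a)u\Big).$$

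(c) Even if payoffs can be negative, $\mathrm{OPT}\le\sup_{y\in\mathcal Y}\frac1n\sum_\theta\varphi^*(y_\theta)$.

*Proof.* For (a), use the sets as equally likely signals. At signal $S$, put $L_\theta=r/p$ on $S$ and $L_\theta=(1-r)/(1-p)$ elsewhere. These are valid posteriors and average to $f$. Each expectation in (1) is at least $ru-D(r,p)$.

For (b), write $Y_\theta\le au+u(x_\theta-a)^+$. Apply Lemma 1(b) to the second term, which lies in $[0,(1-a)u]$. Then average over $\theta$, using concavity and monotonicity in $p$.

For (c), use $LY-\varphi(L)\le\varphi^*(Y)$ in (1). ∎

## 3 A Universal Information Acquisition Scheme

For real $N\ge2$, define
$$\rho_\varphi(N)=\sup_{0<p\le1,\ u>0}\ \frac{\Psi(p,u)}{pu+\Psi(1/N,u)}.$$
The numerator is the value of learning about groups that contain a fraction $p$ of the types. The denominator adds the values of learning nothing and of learning about single types.

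**Algorithm 1.**

1. For each type $\theta$, compute the optimal mechanism $M_\theta$ for the belief concentrated on $\theta$. Let $u_\theta$ be its value.
2. Let $r_\theta\ge1/n$ attain $\Psi(1/n,u_\theta)$, and put $b_\theta=r_\theta-1/n$. Let $w$ be the probability vector proportional to $(f_\theta b_\theta)_\theta$, or the uniform vector if $b=0$.
3. Take $\Theta$ as the signal set and put $q_j=\frac12(\frac1n+w_j)$. Type $\theta$ generates signal $j$ with probability
$$\tau(j\mid\theta)=q_j+\tfrac12b_\theta\big(\mathbf 1[j=\theta]-w_j\big).$$
After signal $j$, run $M_j$.
4. Return the better of this policy and the optimal mechanism with no information.

**Theorem 1.** Suppose $A,B\ge0$ satisfy $\Psi(p,u)\le A\,pu+B\,\Psi(1/n,u)$ for all $p,u$. Then Algorithm 1 has ratio at most $A+5B$. In particular, its ratio is at most $6\rho_\varphi(n)$.

**Corollary 1.** The polynomial-time ratios in Table 1 hold. Algorithm 1 has ratio at most $6\sqrt n$ for every $\varphi$, and a constant ratio if $\varphi$ has an asymptote.

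The corollary is proved in Appendix B. For the converse, we let an algorithm access $\mathcal X$ through separation or linear optimization queries. It may be randomized and must succeed with probability $2/3$.

**Theorem 2.**

(a) For every $\varphi$ and every integer $1\le t\le n/2$, an algorithm that makes at most $e^{t/2}/(4n^2)$ queries has ratio at least $\rho_\varphi(n/t)/16$.

(b) Under the entropy cost, an algorithm that makes $n^{O(1)}$ queries has ratio $\Omega(\sqrt{n/\ln n})$.

Concavity gives $\Psi(t/n,u)\le t\Psi(1/n,u)$, and hence $\rho_\varphi(n/t)\ge\rho_\varphi(n)/t$. Taking $t=O(\ln n)$ shows that Algorithm 1 is within a factor $O(\ln n)$ of the best ratio attainable with $n^{O(1)}$ queries, for every divergence cost.

### 3.1 Proof of Theorem 1

Let $W_0=u^*(f)$, and let $W_1$ be the net value of the policy in Step 3.

**Bounding the Optimum.** In any policy, $0\le Y_\theta\le u_\theta$ and $\sum_\theta f_\theta\mathbf EY_\theta\le W_0$. By (1), Lemma 1(b) and the hypothesis,
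$$\mathrm{OPT}\le AW_0+B\sum_\theta f_\theta\Psi(1/n,u_\theta).\tag{2}$$

**Bounding the Cost of the Test.** Each $\tau(\cdot\mid\theta)$ is a probability vector. The choice of $w$ gives $\sum_\theta f_\theta\tau(j\mid\theta)=q_j$. Hence $L_\theta(j)=\tau(j\mid\theta)/q_j$.

Fix a type with $b=b_\theta>0$, and put $b'=b/(1-1/n)$ and $\kappa=(1-w_\theta)/2$. Since $q_\theta\ge1/(2n)$ and $q_j\ge w_j/2$,
$$1-b'\le L_\theta\le1+nb,\qquad\mathbf E(L_\theta-1)^+=\mathbf E(1-L_\theta)^+=\kappa b.$$
Bounding $\varphi$ by its chords on each side of $1$ gives
$$\mathbf E\varphi(L_\theta)\le\kappa b\left[\frac{\varphi(1+nb)}{nb}+\frac{\varphi(1-b')}{b'}\right]=\kappa D(r_\theta,1/n).$$

**Bounding the Gain.** Payoffs are nonnegative and $q_\theta\ge\kappa/n$, so
$$\mathbf E[L_\theta Y_\theta]\ge(q_\theta+\kappa b)u_\theta\ge\kappa r_\theta u_\theta.$$
The expectation for type $\theta$ in (1) is therefore at least $\kappa\Psi(1/n,u_\theta)\ge0$. The same holds if $b_\theta=0$, since then $L_\theta\equiv1$.

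We have $\kappa\ge1/4$ for all but at most one type. For that type, $f_\theta\Psi(1/n,u_\theta)\le f_\theta u_\theta\le W_0$. The sum in (2) is thus at most $4W_1+W_0$, and $\mathrm{OPT}\le(A+5B)\max\{W_0,W_1\}$. ∎

**Remark 1.** A grid search suffices in Step 2. Rounding $b_\theta$ down to a multiple of $\xi/n$ cannot increase $D$, and loses at most $\xi u_\theta/n\le\xi\Psi(1/n,u_\theta)$.

### 3.2 Proof of Theorem 2

**A Zero-Sum Instance.** Take a uniform prior on $\Theta=\mathbb Z_n$, one action, and $\mathcal X\subseteq[0,1]^n$. Let $U=ux_\theta$ and $V=-x_\theta$. If $x^\theta$ is the mean strategy after report $\theta$, truthfulness gives $x^\theta_\theta\le x^{1}_\theta$ for all $\theta$. So every payoff vector lies below a point of $u\mathcal X$. Constant mechanisms attain all of $u\mathcal X$.

**Hiding a Cover.** Fix $p=k/n\le1/4$ and a profile $1\ge a_1\ge\dots\ge a_n>0$. Let $\mathcal X_0$ consist of the nonnegative vectors below a convex combination of permutations of $a$. Draw a uniform $k$-set $S\subseteq\mathbb Z_n$. Let $\mathcal X_1$ be the convex hull of $\mathcal X_0$ and the indicator vectors of the $n$ shifts of $S$. The shifts form a $p$-cover, so $\mathrm{OPT}(\mathcal X_1)\ge\Psi(p,u)$.

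Put $N_j=|S\cap\{1,\dots,j\}|$ and
$$\beta=\Pr[N_j>a_1+\dots+a_j\text{ for some }j].$$
Fix a direction $v$ and order the types by decreasing $v_\theta$. Each shift $S'$ is a uniform $k$-set. With probability $1-\beta$, it has at most $a_1+\dots+a_j$ elements among the first $j$ types, for every $j$. Summation by parts then gives
$$v\cdot\mathbf 1_{S'}\le\sum_jv_{(j)}^+a_j=\max_{x\in\mathcal X_0}v\cdot x.$$
So $\mathcal X_0$ and $\mathcal X_1$ have the same maximum in direction $v$, except with probability $n\beta$.

Fix the algorithm's coins and run it on $\mathcal X_0$. Each answer asserts that a point is in the set, that one linear inequality is valid, or both. After $Q$ queries, all answers are also correct for $\mathcal X_1$, except with probability $Qn\beta$. If $Qn\beta\le1/4$, the algorithm cannot identify both cases with probability $2/3$.

To bound $\beta$, we use that sampling without replacement does not increase the expectation of a convex function of the sum (Hoeffding 1963, Theorem 4). This gives $\mathbf Ee^{N_j}\le e^{2pj}$, and so
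$$\Pr[N_j\ge2pj+z]\le e^{-z}.\tag{3}$$

**Part (a).** Write $\rho=\rho_\varphi(n/t)$. We may assume $\rho>16$. Choose $p_0,u$ whose quotient in the definition of $\rho$ exceeds $\rho/2$. Lemma 1(a) forces $t/n<p_0<1/8$. Let $p=\lceil p_0n\rceil/n\le2p_0$.

Take $a_j=1$ for $j\le t$ and $a_j=2p$ afterwards. For $j>t$, the prefix sum is at least $2pj+t/2$. Thus (3) gives $\beta\le ne^{-t/2}$. By Lemma 2(b) with threshold $2p$,
$$\mathrm{OPT}(\mathcal X_0)\le2pu+\Psi(t/n,u)\le4\big(p_0u+\Psi(t/n,u)\big).$$
The two optima differ by a factor of more than $\rho/8$.

**Part (b).** Take $k=\lfloor\sqrt{n/\ln n}\rfloor$, $u=\lceil\ln(1/p)\rceil$, $t=\lceil\ln^2n\rceil$ and a large constant $C$. Let $a_j=1$ for $j\le C$, $a_j=\frac12$ for $C<j\le t$, and $a_j=2p$ afterwards.

A violation at $C<j\le t$ requires $N_j>j/2$. This has probability at most $2^jp^{j/2}\le(2\sqrt p)^C$. A violation at $j>t$ has probability at most $e^{-t/4}$ by (3). Hence $\beta\le n^{1-C/5}$ for large $n$, which is small enough for any given polynomial $Q$.

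Now $\mathrm{OPT}(\mathcal X_1)\ge\ln(2-p)$, while Lemma 2(c) gives
$$\mathrm{OPT}(\mathcal X_0)\le\frac{Ce^u+te^{u/2}}n+e^{2pu}-1=O\big(\sqrt{\ln n/n}\big).\qquad∎$$

## 4 The Hardness of Information Acquisition in Explicit Games

The next two theorems hold both for Stackelberg games and for persuasion problems. They hold even when the prior is uniform and the principal cares only about whether the agent takes one particular action.

**Theorem 3 (Dichotomy).** Let $\varphi\not\equiv0$. There is a constant $c>1$ such that ratio $c$ is NP-hard. If $\varphi$ has no asymptote, every constant ratio is NP-hard. If it has one, some constant ratio is achievable in polynomial time.

**Theorem 4 (Thresholds).** For every $\epsilon>0$, the following ratios are NP-hard:

(a) $n^{1/2-\epsilon}$ for the entropy cost;

(b) $n^{\alpha/2-\epsilon}$ for the power cost with $\alpha\in(0,1)$, and $(\frac12-\epsilon)\ln n$ for $\alpha=0$;

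(c) $2-\epsilon$ for total variation;

(d) $n^{1-\epsilon}$ for general convex costs, even for multiples of $\|\sigma-f\|_2$.

### 4.1 From Polytopes to Games

A reduction must prevent the principal from learning the type for free by asking for it. Our first lemma does this for a general polytope. A *presented set* is a set $K=T(P)\subseteq[0,1]^n$, where $P$ is a nonempty polytope in a unit cube, given by rational inequalities, and $T$ is a nonnegative rational matrix.

**Lemma 3 (Embedding).** Given a presented set $K$ and rationals $u,\xi>0$, we can construct in polynomial time a Stackelberg game, and also a persuasion problem, with $n$ equally likely types such that:

(i) every payoff vector is at most $u(y+\xi\mathbf 1)$ for some $y\in K$;

(ii) for every $y\in K\cap\{0,1\}^n$, some payoff vector is at least $uy$.

*Proof.* Scale $P$ down, scale $T$ up, and add two coordinates. We may then assume that $P$ lies in the simplex of $\mathbb R^d$, with $d\ge3$, and that $x_1=\frac12$ on $P$. Write all constraints of $P$, including $x_1=\frac12$, as affine inequalities $c_i(x)\le0$. For a large number $M$, give type $\theta$ the actions
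$$V(x,\text{accept};\theta)=-1,\qquad V(x,\text{reject};\theta)=-(Tx)_\theta,\qquad V(x,\text{object}_i;\theta)=Mc_i(x)-1.$$
In the Stackelberg game, the principal gets $u$ if the agent accepts and $0$ otherwise. In the persuasion problem, the state prior is uniform and acceptance pays $ud/2$.

For (ii), choose $x\in P$ with $Tx=y$ and use it after every report. Accepting is a best response whenever $y_\theta=1$. In persuasion, the belief $x$ can be induced with probability $2/d$, because its coordinates are at most $\frac12$.

For (i), fix a truthful mechanism. Let $G$ be the event that it recommends accepting or rejecting. Recommendations are best responses and $Tx\ge0$, so all $c_i(x)\le1/M$ on $G$.

Let $t_\theta=\mathbf E_{\pi_\theta}[V\mathbf 1_{G^c}]$ be the utility from recommended objections after report $\theta$. This quantity does not depend on the true type. Choose $\theta^*$ to maximize it.

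Truthful behavior gives type $\theta$ at most $t_\theta-\Pr_{\pi_\theta}[\text{accept}]$. He could instead report $\theta^*$, reject on $G$, and object as recommended otherwise. That gives him $t_{\theta^*}-\mathbf E_{\pi_{\theta^*}}[(Tx)_\theta\mathbf 1_G]$. Therefore, for every $\theta$,
$$\Pr_{\pi_\theta}[\text{accept}]\le\Pr_{\pi_{\theta^*}}[G]\cdot(T\bar x)_\theta,\qquad\bar x=\mathbf E_{\pi_{\theta^*}}[x\mid G].$$
(If $G$ has probability zero under $\pi_{\theta^*}$, all payoffs vanish.) In persuasion, $x_1\ge\frac12-\frac1M$ on $G$, so $\Pr[G]\le\frac2d(1-\frac2M)^{-1}$.

The point $\bar x$ violates each inequality by at most $1/M$. By Hoffman's error bound, it is within distance $\Lambda/M$ of $P$, where $\log\Lambda$ is polynomial in the size of the system (Schrijver 1986, Theorem 10.5). A choice of $M$ with polynomially many bits gives (i). ∎

The second lemma supplies hard polytopes. It is proved in Appendix C.

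**Lemma 4 (Two Gaps).** In each setting below, it is NP-hard to distinguish presented sets $K$ that contain the indicator vectors of a $p$-cover (YES) from those with the stated property (NO).

(a) *Dense.* The numbers $p,\delta\in(0,1)$ are rational constants. NO: every $y\in K$ has $\frac1n\sum_\theta(y_\theta-p)^+\le\delta$.

(b) *Sparse.* The numbers $\gamma,\delta\in(0,1)$ are rational constants, and $p=\Theta(n^{-\gamma})$ is part of the input. NO: $K$ is the convex hull of vectors that have sum at most $pn$ and at most $n^\delta$ coordinates above $\delta$.

In both settings, Lemmas 3 and 2(a) give $\mathrm{OPT}\ge\Psi(p,u)$ in the YES case.

### 4.2 Proof of Theorem 3

The algorithmic claim is in Corollary 1. For hardness, embed the dense gap. In the NO case, Lemma 2(b) gives
$$\mathrm{OPT}\le\xi u+pu+\Psi\Big(\frac\delta{1-p},(1-p)u\Big).$$
Let $\xi,\delta\to0$ and apply Lemma 1(c). For all rational $p\in(0,1)$ and $u>0$, every ratio below
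$$R(p,u)=\frac{\Psi(p,u)}{pu+g((1-p)u)}\tag{4}$$
is NP-hard.

Suppose $\varphi$ has no asymptote. Then $s>0$. Fix $0<u<s$ and $\lambda>1$, and let $p\to0$. Since the left derivative of $\varphi$ at $1$ is zero, $D(p\lambda,p)=p\varphi(\lambda)+o(p)$. Also $g((1-p)u)=0$. Hence
$$\liminf_{p\to0}R(p,u)\ge\lambda-\varphi(\lambda)/u.$$
Letting $u\uparrow s$ and then $\lambda\to\infty$ makes the right side arbitrarily large.

Now suppose $s<\infty$. The function $g$ is convex, with $g(0)=0$ and $g(u)/u\to1$ as $u\to\infty$. If it were linear on $[0,\infty)$, then $g(u)=u$. This forces $s=0$ and $\varphi(0)=0$, and so $\varphi\equiv0$. Thus $g((1-p)u)<(1-p)g(u)$ for some rational $p,u$. Lemma 1(c) now gives $R(p,u)>1$. ∎

**Remark 2.** Additive approximation is equally hard. For entropy, the YES value is at least $u-\ln(1/p)$, and the NO bound is arbitrarily close to $pu$. Rescale the Stackelberg game to have principal payoffs in $\{0,1\}$. At a suitable constant price of information, it is NP-hard to distinguish $\mathrm{OPT}\ge1-\epsilon$ from $\mathrm{OPT}\le\epsilon$.

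### 4.3 Proof of Theorem 4

For (c), we have $g(u)=(u-1)^+$. Taking $u=1/(1-p)$ in (4) gives $R(p,u)\ge2-p$.

For the other parts, embed the sparse gap with $\xi=n^{-2}$ and a small constant $\delta$. Convexity gives $\varphi^*(uy)\le y\,\varphi^*(\delta u)/\delta$ for $0\le y\le\delta$. So in the NO case, Lemma 2(c) yields
$$\mathrm{OPT}\le\xi u+p\,\frac{\varphi^*(\delta u)}\delta+n^{\delta-1}\varphi^*(u).\tag{5}$$

**Entropy.** Take $\gamma=\frac12$ and $u=\lceil\frac12\ln n\rceil$. The YES value is at least $\ln(1+p(e^u-1))=\Omega(1)$. The bound (5) is $O(n^{\delta-1/2})$.

**Power Costs.** Take $\gamma=1-\alpha/2-2\delta$. Choose $\lambda=\Theta(n^{1/2-3\delta})$ with $\lambda^{1-\alpha}$ an integer, and put $u=1-\lambda^{\alpha-1}$. Then $p\lambda^{2-\alpha}=O(n^{-\delta})$. By Lemma 1(e), the YES value is at least
$$(1-o(1))\,p\,(1-\alpha)\ell(\lambda).$$
Since $\ell(\lambda)\le\lambda^\alpha\ln\lambda$, the last term of (5) is $o(p)$. The NO value is therefore at most $p(\varphi^*(\delta)/\delta+o(1))$. Finally, $\varphi^*(\delta)/\delta\to1$ as $\delta\to0$. This proves both claims in (b).

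**General Convex Costs.** Take $u=1$, $\gamma$ close to $1$, and $\delta<\min\{1/20,1-\gamma\}$. Put $k=pn$ and $h(\sigma)=c\|\sigma-f\|_2$, with a rational $c\in[\sqrt k/3,\sqrt k/2]$.

In the YES case, the uniform posteriors on the sets of the cover have net value at least $1-c/\sqrt k\ge\frac12$. In the NO case, every $y\in K$ has $\|y\|_2^2\le\delta k+n^\delta\le c^2$ for large $n$. By Cauchy–Schwarz, $\sigma\cdot y-h(\sigma)\le f\cdot y\le p$. So $\mathrm{OPT}\le p+\xi=O(n^{-\gamma})$. ∎

## 5 Notable Special Cases under the Entropy Cost

Stackelberg games and persuasion have threshold $n^{1/2}$. The other two design problems of Gan et al. fall on opposite sides of it.

### 5.1 Selling Information: A Case with a Constant Ratio

The principal sells experiments about a state to a buyer who may decline to buy, and her payoff is his payment. The optimal menu for a given belief is a linear program (Babaioff, Kleinberg and Paes Leme 2012). Let $v_\theta$ be type $\theta$'s value for full information, so that $y_\theta\le v_\theta$. Deleting the options with negative expected price lowers no type's payment. We may therefore assume $y\ge0$.

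**Theorem 5.** Selling information under the entropy cost has a polynomial-time $6.5$-approximation.

*Proof.* Let $H=\{\theta:v_\theta\ge2\}$. For $\theta\notin H$, the expectation in (1) is at most
$$\mathbf E(e^{Y_\theta}-1)\le\tfrac12(e^2-1)\,\mathbf EY_\theta.$$
Hence $\mathrm{OPT}\le\frac12(e^2-1)u^*(f)+\sum_{\theta\in H}f_\theta v_\theta$.

If $H$ is nonempty, let each $\theta\in H$ generate the signal $j_\theta=\lfloor v_\theta\rfloor$. Let $\nu$ be the law of this signal conditional on $H$, and let every other type generate an independent draw from $\nu$. After signal $j$, offer full information at price $j$.

The signal has law $\nu$, so the mutual information is $f(H)$ times the entropy of $\nu$. Compare $\nu$ with the distribution $2^{1-j}$ on $j\ge2$. Gibbs' inequality bounds the cost by $\sum_{\theta\in H}f_\theta(j_\theta-1)\ln2$. The net value is thus at least
$$\sum_{\theta\in H}f_\theta\big(j_\theta-(j_\theta-1)\ln2\big)\ge(1-\ln2)\sum_{\theta\in H}f_\theta v_\theta.$$
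The better of this policy and no information has ratio at most $\frac12(e^2-1)+(1-\ln2)^{-1}<6.5$. ∎

### 5.2 Bayesian Contract Design: A Case with Negative Payoffs

Here each action has a cost and a type-dependent distribution over outcomes. Outcomes carry nonnegative rewards, and a contract pays a nonnegative amount for each outcome. Mechanisms are menus of randomized contracts. We have $\mathrm{OPT}\ge0$, but the principal can lose money on individual types.

**Theorem 6.** For all constants $c,\epsilon>0$, information acquisition for contract design under the entropy cost is NP-hard to approximate within $n^c$, and within $|\mathcal A|^{1-\epsilon}$.

*Proof.* It is NP-hard to decide whether an $m$-vertex graph has an independent set of size at least $m^{2/3}$ or none larger than $m^{1/3}$ (see Appendix C). Join two copies of the graph by all edges between them. The $n=2m$ vertices are equally likely types.

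Put $w=\lceil\frac12\ln m\rceil$, $k=n^C$ for a large constant $C$, and $\eta=1/(2k)$. The outcomes are success, failure, and a tag $o_v$ for each vertex $v$. Only success has a reward, equal to $R=2^{k+1}w/k$. Type $\theta$ has two kinds of action:

- Effort $j\in\{0,\dots,k\}$ succeeds with probability $P_j=(2^j-1)/2^{k+1}$ and costs $c_j=P_jR-jw/k\ge0$. Effort $k$ also produces $o_\theta$ with probability $\eta$. The remaining probability goes to failure.
- For each vertex $v$, forging $v$ is free. It produces $o_v$ if $v$ is adjacent to $\theta$, and failure otherwise.

The effort levels follow the equal-revenue construction of Dütting, Roughgarden and Talgam-Cohen (2019).

**A Large Independent Set.** Let $I$ be independent with $|I|\ge m^{2/3}$, and put $a=|I|/n$. Learning whether $\theta\in I$ costs at most $a\ln(e/a)\le a(\frac13\ln m+2)$.

If $\theta\in I$, pay $c_k/\eta$ for each tag $o_v$ with $v\in I$. No type in $I$ can forge these tags, so effort $k$ is a best response and the principal earns $w$. Otherwise offer the zero contract. For large $m$,
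$$\mathrm{OPT}\ge a\big(\tfrac16\ln m-2\big)\ge1/n.$$

**No Large Independent Set.** Consider a contract $x$ under which type $\theta$ chooses effort $j\ge1$. He prefers $j$ to $j-1$, which implies
$$(P_j-P_{j-1})(R-x_{\rm success})\le w/k+\eta x_{o_\theta}.$$
Since $P_j\le2(P_j-P_{j-1})$, the principal earns at most $2w/k+2\eta x_{o_\theta}$. This bound also holds for the other actions, which yield no reward.

Now fix a truthful menu and let $I=\{\theta:y_\theta>4w/k\}$. Each $\theta\in I$ has $\mathbf E_{\pi_\theta}x_{o_\theta}>2w$. Any neighbor can report $\theta$ and forge, so his utility exceeds $2w$. Total surplus is at most $w$, so the principal's payoff from that neighbor is below $-w$.

It follows that $I$ is independent, and $|I|\le m^{1/3}$. If $I$ is nonempty, all $m$ types in the other copy have $e^{y_\theta}\le\frac12$. Every type has $y_\theta\le w$, and $m^{1/3}e^w<m/2$ for large $m$. Whether or not $I$ is empty, we get
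$$\sum_\theta(e^{y_\theta}-1)\le n(e^{4w/k}-1).$$
Lemma 2(c) gives $\mathrm{OPT}\le8w/k$. The gap is at least $k/(8wn)\ge n^{C-2}$, and $|\mathcal A|=n^C+n+1$. ∎

## 6 Conclusion

Being able to find the optimal mechanism for every belief does not let the principal decide what is worth learning. For every divergence cost, the function $\rho_\varphi$ measures the unavoidable loss in the oracle model, up to a logarithmic factor. For entropy the loss is $\Theta(\sqrt{n/\ln n})$, and its exponent is the same in explicit games unless P = NP.

Two gaps remain. For the quadratic cost, our polynomial lower bound uses an oracle, and in explicit games we rule out only constant ratios. For selling information under the entropy cost, we give a constant ratio but do not settle whether an approximation scheme exists.

## References

- S. Arora, C. Lund, R. Motwani, M. Sudan, M. Szegedy (1998). Proof verification and the hardness of approximation problems. *JACM*.
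- M. Babaioff, R. Kleinberg, R. Paes Leme (2012). Optimal mechanisms for selling information. *EC*.
- M. Bellare, P. Rogaway (1995). The complexity of approximating a nonlinear program. *Mathematical Programming*.
- A. Ben-Tal, M. Teboulle (2007). An old-new concept of convex risk measures: the optimized certainty equivalent. *Mathematical Finance*.
- U. Bhaskar, Y. Cheng, Y. K. Ko, C. Swamy (2016). Hardness results for signaling in Bayesian zero-sum and network routing games. *EC*.
- R. Blahut (1972). Computation of channel capacity and rate-distortion functions. *IEEE Transactions on Information Theory*.
- A. Bloedel, T. Denti, L. Pomatto (2025). Modeling information acquisition via f-divergence and duality. Working paper.
- A. Caplin, M. Dean, J. Leahy (2019). Rational inattention, optimal consideration sets, and stochastic choice. *Review of Economic Studies*.
- S. Dughmi (2014). On the hardness of signaling. *FOCS*.
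- P. Dütting, T. Roughgarden, I. Talgam-Cohen (2019). Simple versus optimal contracts. *EC*.
- C. Engh (2026). On rational inattention with arbitrary choice sets. arXiv:2603.15548.
- U. Feige, L. Lovász (1992). Two-prover one-round proof systems: their power and their problems. *STOC*.
- J. Gan, M. Han, J. Wu, H. Xu (2022). Generalized principal-agency: contracts, information, games and beyond. arXiv:2209.01146.
- M. Goemans, N. Harvey, S. Iwata, V. Mirrokni (2009). Approximating submodular functions everywhere. *SODA*.
- J. Håstad (1999). Clique is hard to approximate within $n^{1-\epsilon}$. *Acta Mathematica*.
- W. Hoeffding (1963). Probability inequalities for sums of bounded random variables. *JASA*.
- J. Körner (1973). Coding of an information source having ambiguous alphabet and the entropy of graphs. *Sixth Prague Conference on Information Theory*.
- F. Matějka, A. McKay (2015). Rational inattention to discrete choices. *American Economic Review*.
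- R. Myerson (1982). Optimal coordination mechanisms in generalized principal-agent problems. *Journal of Mathematical Economics*.
- R. Raz (1998). A parallel repetition theorem. *SIAM Journal on Computing*.
- A. Schrijver (1986). *Theory of Linear and Integer Programming*. Wiley.
- C. Sims (2003). Implications of rational inattention. *Journal of Monetary Economics*.
- R. Sun, Y. Zhang (2026). Coarse screening. arXiv:2604.04405.
- Z. Svitkina, L. Fleischer (2011). Submodular approximation: sampling-based algorithms and lower bounds. *SIAM Journal on Computing*.
- D. Zuckerman (2007). Linear degree extractors and the inapproximability of max clique and chromatic number. *Theory of Computing*.

## A Omitted Proof of Lemma 1

**(a)** We have $D\ge0$ and $D(p,p)=0$. This gives the two bounds and lets us take $r\ge p$. The function $D$ is a sum of perspectives, so it is jointly convex, and $\Psi$ is concave in $p$. The endpoint conventions preserve concavity. A concave function maximized at $p=1$ is nondecreasing. Monotonicity in $u$ is immediate.

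**(b)** We may assume $u>0$ and $0<p<1$. Let $E$ be an event of conditional probability $Y/u$ given $(L,Y)$, and put $r=\mathbf E[L\mathbf 1_E]$. Then $\Pr[E]=p$ and $\mathbf E[LY]=ru$. Jensen's inequality on $E$ and on its complement gives $\mathbf E\varphi(L)\ge D(r,p)$.

**(c)** Write $r=p+(1-p)z$. Since $\varphi(1+x)\le sx$ for $x\ge0$,
$$ru-D(r,p)\ge pu+(1-p)[z(u-s)-\varphi(1-z)].$$
Maximize over $z$ and use $g(u)\le u$. If $s=\infty$, take $z=0$.

For the limit, let $p\downarrow0$ along a subsequence on which the maximizers converge to some $r$. The limit inferior of $D$ is at least $rs+\varphi(1-r)$, where $0\cdot\infty=0$. Hence $\limsup\Psi(p,u)\le g(u)$.

**(d)** Dropping the second term of $D$ gives $\Psi\le p\varphi^*(u)$. For $u\le u_0$, convexity bounds this by $Apu$. For $u=u_0+c$ and $r=p+(1-p)z$,
$$ru-D(r,p)=\big[ru_0-p\varphi(r/p)\big]+pc+(1-p)\big[zc-\varphi(1-z)\big].$$
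This is at most $p\varphi^*(u_0)+pc+g(s+c)$. The claim follows because $A\ge1$.

**(e)** We have $\varphi'(t)=1-t^{\alpha-1}$ and $\varphi''(t)=(1-\alpha)t^{\alpha-2}$. So $s=1$. Also $\varphi(1-z)\ge(1-\alpha)z^2/2$ on $[0,1]$, and $\varphi(1-z)\le2z^2$ on $[0,\frac12]$. These bounds give the estimate for $g$.

Since $u=\varphi'(\lambda)$, we get $\varphi^*(u)=\lambda u-\varphi(\lambda)=(1-\alpha)\ell(\lambda)$. Finally, take $r=p\lambda=p+(1-p)z$. Then $z\le r\le\frac12$, so the second term of $D$ is at most $2r^2$. ∎

## B Omitted Proof of Corollary 1

**Every Divergence.** Lemma 1(a) gives $\Psi(p,u)\le u$ and $\Psi(p,u)\le\max\{1,pn\}\Psi(1/n,u)$. Hence
$$\rho_\varphi(n)\le\sup_p\min\big\{1/p,\max\{1,pn\}\big\}=\sqrt n.$$
If $\varphi$ has an asymptote, take $u_0=s$ in Lemma 1(d). By Lemma 1(c), Theorem 1 applies with constant $A$ and $B=1$.

**Entropy.** Put $x=e^u-1$, and consider the quotient that defines $\rho_\varphi(n)$.

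- If $u\le\frac12\ln n$, it is at most $x/u\le2\sqrt n/\ln n$.
- If $u>\frac12\ln n$ and $x\le n$, the numerator is at most $\sqrt{px}$. The denominator is at least $pu+x/(2n)\ge\sqrt{px\ln n/n}$.
- If $x>n$, the numerator is at most $\ln n+\ln(1+x/n)$. The quotient is then at most $1+\log_2n$.

Thus $\rho_\varphi(n)=O(\sqrt{n/\ln n})$.

**Power Costs.** Take $\lambda=\sqrt n$ and $u_0=1-\lambda^{\alpha-1}$ in Lemma 1(d). By Lemma 1(e),
$$A=(1+o(1))(1-\alpha)\ell(\sqrt n).$$
It remains to bound $g(1+c)$ for $u=u_0+c$ with $c>0$.

If $c\ge2\lambda^{\alpha-1}$, then $\Psi(1/n,u)\ge g(u)\ge g(1+c/2)=\Omega(g(1+c))$. Otherwise $g(1+c)=O(n^{\alpha-1})$, while Lemma 1(e) gives
$$\Psi(1/n,u)\ge\frac{(1-\alpha)\ell(\sqrt n)-2}n=\Omega(n^{\alpha/2-1}).$$
So we may take $B=O(n^{\alpha/2})$. The ratio $A+5B$ is $O(n^{\alpha/2})$ for $\alpha>0$, and $(\frac12+o(1))\ln n$ for $\alpha=0$.

**Total Variation.** Here $D(r,p)=|r-p|$, so $\Psi(p,u)\le pu+(u-1)^+$. Therefore
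$$\mathrm{OPT}\le u^*(f)+\sum_\theta f_\theta(u_\theta-1)^+.$$
Let each type in $H=\{\theta:u_\theta>1\}$ generate his own name as the signal. Let all other types generate a draw from $f$ conditioned on $H$. Run $M_j$ after signal $j$. Outside $H$ we have $L_\theta\equiv1$, and inside $H$ we have $\mathbf E\varphi(L_\theta)\le1$. This policy earns at least the last sum. The better of it and no information has ratio $2$.

**Arbitrary Convex Costs.** The expected cost is nonnegative by Jensen's inequality. Hence $\mathrm{OPT}\le\sum_\theta f_\theta u_\theta\le n\,u^*(f)$. ∎

For the quadratic lower bound in Table 1, take $p=N^{-1/2}$ and $u=2\sqrt N$. The choice $r=1$ gives $\Psi(p,u)\ge\sqrt N$. Since $\varphi^*(u)=u+u^2/4$, we have $pu+\Psi(1/N,u)\le5$. So $\rho_\varphi(N)\ge\sqrt N/5$, and Theorem 2(a) applies with $t=O(\ln n)$.

## C Omitted Proof of Lemma 4

Both parts use the following observation. Given $P=\{x\in[0,1]^d:Bx\le b\}$ and nonnegative matrices $T_i$ mapping $P$ into $[0,1]^n$, the set $\operatorname{conv}\bigcup_iT_i(P)$ is a presented set. Indeed, it is the image under $\sum_iT_iz_i$ of the polytope
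$$\mu_i\ge0,\qquad\sum_i\mu_i=1,\qquad0\le z_i\le\mu_i\mathbf 1,\qquad Bz_i\le\mu_ib.$$

**(a)** A Label Cover instance is a biregular bipartite graph with a map $\psi_e:\Sigma\to\Sigma'$ on each edge. A labeling satisfies an edge if $\psi_e$ sends the left label to the right label. For every constant $\delta$, there are constant-size alphabets for which it is NP-hard to distinguish satisfiable instances from those in which no labeling satisfies more than a $\delta^2$ fraction of the edges (Arora et al. 1998; Raz 1998).

Let $P$ consist of the families of label distributions $(x_v)_v$ in which, on every edge, $\psi_e$ carries the left distribution to the right one. We may assume $P$ is nonempty, since this can be tested and holds for satisfiable instances.

Write $p=k/Q$. The types are the pairs $(v,\chi)$, where $v$ is a right vertex and $\chi:\Sigma'\to\mathbb Z_Q$ is any function. For $i\in\mathbb Z_Q$, put
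$$(T_ix)_{v,\chi}=\Pr_{l\sim x_v}\big[\chi(l)+i\in\{1,\dots,k\}\big],\qquad K=\operatorname{conv}\bigcup_iT_i(P).$$
If $x$ encodes a satisfying labeling, the $Q$ vectors $T_ix$ are the indicator vectors of a $p$-cover.

In the NO case, take any $x\in P$ and label each vertex $v$ independently from $x_v$. An edge with right endpoint $v$ is satisfied with probability $\|x_v\|_2^2$. By regularity, $\mathbf E_v\|x_v\|_2^2\le\delta^2$. For uniform $\chi$, the coordinate $(T_ix)_{v,\chi}$ has mean $p$ and variance $p(1-p)\|x_v\|_2^2$. By Cauchy–Schwarz, the average of $|(T_ix)_\theta-p|$ over types is at most $\delta$. Convexity extends this to all of $K$.

**(b)** For every $\eta>0$, it is NP-hard to distinguish $m$-vertex graphs with an independent set of size at least $m^{1-\eta}$ from graphs with none larger than $m^\eta$ (Håstad 1999; Zuckerman 2007).

Fix an integer $r>1/\delta$ and put $\eta=\min\{\gamma,\delta/r\}$. Let
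$$k=\lceil m^{1-\eta}\rceil,\qquad n=\lceil k^{1/(1-\gamma)}\rceil\ge m,\qquad p=k/n=\Theta(n^{-\gamma}).$$
Let $P$ be the set of $x\in[0,1]^m$ with total sum at most $k$ and with sum at most $1$ on every $r$-clique. It has polynomially many constraints. For $i\in\mathbb Z_n$, let $T_i$ place coordinate $v$ at position $v+i$, with zeros elsewhere. Put $K=\operatorname{conv}\bigcup_iT_i(P)$.

The shifts of an independent set of size $k$ form a $p$-cover whose indicator vectors lie in $K$.

In the NO case, take any $x\in P$. The vertices with $x_v>\delta$ contain no $r$-clique and no independent set larger than $m^\eta$. By the Erdős–Szekeres bound on Ramsey numbers, there are at most $(m^\eta+1)^{r-1}$ of them. This is at most $n^\delta$ for large $m$. Finally, every $T_ix$ has sum at most $k=pn$. ∎
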